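\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbf{A}_p}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\|#1\|}

\title{Beckner's constant for Fourier series with small support}
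\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every compact connected abelian group, and for every $1<p<2$, functions supported on sets of sufficiently small measure satisfy the Hausdorff--Young inequality with exactly the Babenko--Beckner constant of the real line. We also find the precise asymptotics of the exponentially small amount by which exponential sums with no large coefficient can exceed that constant.
\end{abstract}
\maketitle

\section{Introduction}

The Hausdorff--Young inequality holds on every locally compact abelian group, but its optimal constant depends on the group. Fix $1<p<2$, let $q$ be the conjugate exponent, and write $e(t)=e^{2\pi it}$. For the transform $\wh F(\xi)=\int F(t)e(-t\xi)\,dt$ on the real line, the inequality takes the form
\begin{equation}\label{Beckner}
\norm{\wh F}_q\le \A\norm{F}_p,\qquad \A=\Big(\frac{p^{1/p}}{q^{1/q}}\Big)^{1/2}<1,
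\end{equation}
with equality for Gaussians. This is due to Babenko \cite{Ba} for even $q$ and to Beckner \cite{Be} in general. On $\T^d=(\R/\Z)^d$ the optimal constant is $1$, and is attained by characters.

The Euclidean constant reappears when supports are small. For a neighbourhood $U$ of $0$, let $H_p(\T^d;U)$ be the optimal constant for functions supported in $U$. A theorem of Andersson \cite{A}, Sj\"olin \cite{Sj} and Kamaly \cite{K} states that
\begin{equation}\label{ASK}
\inf_U H_p(\T^d;U)=\A^d.
\end{equation}
See \cite{CMMP} for an account of this result and its analogues on Lie groups. The theorem leaves open whether the infimum is attained, that is, whether Beckner's inequality itself is true for Fourier series with small support. When $q=2k$ is even this is elementary. If $F$ is supported in an interval of length $1/k$, then $\sum_{j\in\Z}|\wh F(j)|^q=\int|\wh F|^q$ by Poisson summation. For other exponents that identity fails, and to our knowledge the question was unanswered for all of them. The purpose of this paper is to answer it for every exponent. Only the measure of the support turns out to matter, and the threshold does not depend on the group.

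\begin{notation}
Throughout, $\Gamma$ is a nontrivial countable torsion-free abelian group with counting measure. Its dual $G$ is a compact connected abelian group, and carries its Haar probability measure. The pairing is written $\gamma\cdot x\in\T$, and
\[
\wh f(\gamma)=\int_G f(x)e(-\gamma\cdot x)\,dx,\qquad \check g(x)=\sum_{\gamma\in\Gamma}g(\gamma)e(\gamma\cdot x).
\]
Thus $\langle\wh f,g\rangle=\langle f,\check g\rangle$ for $f\in L^p(G)$ and $g\in\ell^p(\Gamma)$.
\end{notation}

\begin{theorem}[Beckner's inequality on small sets]\label{thm:small}
There exists $\delta=\delta(p)>0$ such that for every $G$, and every nonzero $f\in L^p(G)$ vanishing outside a set of measure at most $\delta$,
\[
\norm{\wh f}_{\ell^q(\Gamma)}<\A\norm{f}_{L^p(G)}.
\]
For no $G$ and no $\delta>0$ can $\A$ be replaced by a smaller constant.
\end{theorem}

\begin{corollary}\label{cor:tori}
With the same $\delta$, one has $H_p(\T^d;U)=\A^d$ for every $d\ge1$ and every neighbourhood $U\subset[-\delta/2,\delta/2]^d$ of $0$.
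\end{corollary}

One may instead weaken the hypothesis and ask only that no single coefficient be large. For $0<m\le 1$ define
\[
K_p(\Gamma;m)=\sup\Big\{\frac{\norm{\check g}_q}{\norm{g}_p}:\ g\ne0,\ \norm{g}_\infty^p\le m\norm{g}_p^p\Big\}.
\]
Charalambides and Christ \cite{CC} proved that $K_p(\Z^d;m)<1$ for $m<1$, with a quantitative bound as $m\to1$. For even $q$, the comparison between the discrete inequality and \eqref{Beckner} arises in the work of Shao \cite{Sh} and of Shao and Sun \cite{SS} on additive energies of discrete cubes. Our second result describes the regime $m\to0$. Here Beckner's constant is always exceeded, by an amount that can be computed.

\begin{theorem}[The excess over Beckner's constant]\label{thm:excess}
As $m\to0$, uniformly in $\Gamma$,
\[
K_p(\Gamma;m)=\A\Big(1+\Big(\frac2q+o(1)\Big)e^{-\pi/m^2}\Big).
\]
\end{theorem}

For example, $p=4/3$ gives the asymptotically sharp bound
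\[
\norm{g*g}_2^2\le\frac{4}{3\sqrt3}\big(1+(2+o(1))e^{-\pi/m^2}\big)\norm{g}_{4/3}^4 .
\]
Both theorems come from a stability property, which involves the following functions.

\begin{definition}[Gaussians on $G$]
A function $u$ on $G$ is a \emph{Gaussian} of width $\sigma>0$ and offset $a\in[-\frac12,\frac12]$ if there are $\gamma,\chi\in\Gamma$ with $\chi\neq0$, a point $\theta\in\T$ and a scalar $\kappa\ne0$ such that
\[
\wh u(\gamma+k\chi)=\kappa\, e(k\theta)e^{-\pi\sigma^2(k-a)^2}\qquad(k\in\Z),
\]
and $\wh u$ vanishes elsewhere. Equivalently,
\begin{equation}\label{periodic}
u(x)=\kappa\sigma^{-1}e(\gamma\cdot x)\sum_{t\in\R:\ t\equiv\chi\cdot x+\theta}e(at)e^{-\pi t^2/\sigma^2}.
\end{equation}
We write $\GG(G)$ for the set of these functions, and $\dist_p$ for distance in $L^p$.
\end{definition}

\begin{theorem}[A sharpened inequality]\label{thm:stable}
There exist $c,C>0$, depending only on $p$, such that for every $G$ and every nonzero $f\in L^p(G)$,
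\[
\norm{\wh f}_q\le\A\Big[1+Ce^{-\pi/m(f)^2}-c\Big(\frac{\dist_p(f,\GG(G))}{\norm{f}_p}\Big)^2\Big]\norm{f}_p,
\qquad m(f)=\frac{\norm{\wh f}_\infty^q}{\norm{\wh f}_q^q}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:small} reflects a competition between two exponentially small effects. Sampling the transform of a Gaussian of width $\sigma$ at the integers gains about $e^{-\pi/(q\sigma^2)}$. Confining that Gaussian to a set of measure $\delta$ loses at least about $e^{-C\delta^2/\sigma^2}$. Christ's stability theorem \cite{C} for \eqref{Beckner} shows that other functions do no better. Kova\v{c}, Oliveira e Silva and Rup\v{c}i\'c \cite{KOR} earlier used that theorem to absorb a perturbation of a different kind, arising from the nonlinear Fourier transform.
\end{remark}

\section{Proofs of Theorems \ref{thm:small}, \ref{thm:excess} and \ref{thm:stable}}

The theorems follow from two propositions, proved in \S4 and \S5. We argue with sequences, in which the group may vary. We usually suppress the index $n$, and $o(1)$ refers to $n\to\infty$. Constants $c,C>0$ depend only on $p$ unless otherwise indicated.

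Let $\GG(\R)$ be the set of functions $\kappa e(\alpha t)e^{-\pi(t-t_0)^2/\sigma^2}$ with $\kappa\neq0$, $\alpha,t_0\in\R$ and $\sigma>0$. Its closure in $L^p$ is $\GG(\R)\cup\{0\}$.

\begin{theorem}[Christ \cite{C}]\label{thm:Christ}
For all nonzero $F\in L^p(\R)$,
\[
\norm{\wh F}_q\le\A\norm{F}_p-c\,\norm{F}_p^{-1}\dist_p(F,\GG(\R))^2 .
\]
\end{theorem}

We record some elementary facts. By Taylor's formula, for complex $y,z$,
\begin{equation}\label{convex}
|y+z|^p\ge|y|^p+p|y|^{p-2}\re(\bar yz)+c(|y|+|z|)^{p-2}|z|^2 .
\end{equation}
By H\"older's inequality, for functions $y,z$ on any measure space,
\begin{equation}\label{holder}
\norm{z}_p^2\le\big\||y|+|z|\big\|_p^{2-p}\int(|y|+|z|)^{p-2}|z|^2 .
\end{equation}
For $0<\sigma\le1$ put
\[
\Phi=\Phi_\sigma=\Big(\frac{\sqrt p}{\sigma}\Big)^{1/p}e^{-\pi t^2/\sigma^2},\quad
\varphi=\Phi^{p-1},\quad
\psi=\sum_{k\ne0}\varphi(\cdot-k),\quad
E=e^{-\pi/(q\sigma^2)}.
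\]
Then $\norm{\Phi}_p=1$, $\wh\Phi^{\,q}=\A^q\sqrt q\,\sigma e^{-\pi q\sigma^2\xi^2}$ and $\wh\Phi^{\,q-1}=\A^q\wh\varphi$. Poisson summation gives
\begin{equation}\label{theta}
\sum_{k\in\Z}\wh\Phi(k+a)^q=\A^q\big(1+2\cos(2\pi a)E+O(E^4)\big).
\end{equation}
We have $\psi\le C\varphi(0)$ everywhere, and $\psi(t)\le C\varphi(1-t)$ for $0\le t\le1$. Together with the identity
\begin{equation}\label{square}
t^2+(p-1)(1-t)^2=\tfrac1q+p\big(t-\tfrac1q\big)^2,
\end{equation}
these bounds show that, as $\sigma\to0$,
\begin{equation}\label{tail}
\int_{|t|>\beta}\Phi\psi=o(E)\qquad\text{for each fixed }\beta>1/q .
\end{equation}

Let $I=[-\frac12,\frac12)$. For $0\neq\chi\in\Gamma$ and a function $F$ on $I$, let $F\circ\chi(x)$ be the value of $F$ at the representative of $\chi\cdot x$ in $I$. Since $\chi$ has infinite order, this operation preserves $L^p$ norms. The transform of $F\circ\chi$ equals $\wh F(k)$ at $k\chi$ and vanishes off $\Z\chi$.

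\begin{proposition}\label{prop:local}
There exists $b=b(p)\in(\frac12,1)$ with the following property. Let $\sigma_n\to0$ and $a_n\in\R$. Let $F_n\in L^p(\R)$ be supported in $[-b,b]$ and satisfy $\norm{F_n-\Phi_{\sigma_n}}_p\le2\dist_p(F_n,\GG(\R))\to0$. Then
\[
\norm{\wh F}_{\ell^q(\Z+a)}\le\A\norm{F}_p+\frac{2\A}{q}\big(\cos2\pi a+o(1)\big)E-c\norm{F-\Phi}_p^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:global}
Let $f_n\in L^p(G_n)$ and $g_n\in\ell^p(\Gamma_n)$ satisfy
\begin{equation}\label{hyp}
\norm{f_n}_p=\norm{g_n}_p=1,\qquad\norm{g_n}_\infty\to0,\qquad\liminf|\langle\wh f_n,g_n\rangle|\ge\A .
\end{equation}
After passing to a subsequence, translating $f_n$ and multiplying it by a character, one has $\norm{f_n-\Psi_n\circ\chi_n}_p\to0$. Here $\chi_n\ne0$, and $\Psi_n\in L^p(\R)$ is supported in $[-\varepsilon_n,\varepsilon_n]$, with $\varepsilon_n\to0$ and $\dist_p(\Psi_n,\GG(\R))\to0$.
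\end{proposition}

The next lemma combines the two.

\begin{lemma}\label{lem:main}
Assume \eqref{hyp}. Along a subsequence there are $u_n\in\GG(G_n)$, of widths $\sigma_n\to0$ and offsets $a_n$, such that $r_n=\norm{f_n-u_n}_p\to0$ and
\begin{equation}\label{main1}
\norm{\wh f}_q\le\A+\frac{2\A}{q}\big(\cos2\pi a+o(1)\big)E-cr^2 .
\end{equation}
If moreover $r\le\sigma^4$, then $m(f)\asymp\sigma$, and for any numbers $m\ge(1-O(\sigma^3))\,m(f)$,
\begin{equation}\label{main2}
\norm{\wh f}_q\le\A+\Big(\frac{2\A}{q}+o(1)\Big)e^{-\pi/m^2}-cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
The conclusions are invariant under translations and multiplication by characters, so we may take $f$ as in Proposition~\ref{prop:global}. Write $f=f_0+f_1$, where $f_0=F\circ\chi$ is the conditional expectation of $f$ given $\chi\cdot x$, and extend $F$ by zero off $I$. Then $\norm{f_1}_p\to0$ and $\norm{F-\Psi}_p\to0$.

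Choose $V(t)=\kappa e(\alpha t)\Phi_\sigma(t-t_0)$ with $\norm{F-V}_p\le2\dist_p(F,\GG(\R))$; this distance is positive and tends to $0$. Since $\norm{V-\Psi}_p\to0$, we have $|\kappa|\to1$, $\sigma\to0$ and $t_0\to0$. Let $u$ be the periodization of $V$, composed with $\chi$. It is a Gaussian of width $\sigma$ and offset $a\equiv\alpha\pmod 1$. The norms $\norm{V}_{L^p(k+I)}$ decrease geometrically for $|k|\ge1$, so
\[
\norm{f_0-u}_p\le\sum_k\norm{F-V}_{L^p(k+I)}\le C\norm{F-V}_p .
\]
Proposition~\ref{prop:local} applies to $\kappa^{-1}e(-\alpha(t+t_0))F(t+t_0)$, sampled on $\Z-\alpha$. It gives
\[
\norm{\wh f_0}_q\le\A\norm{f_0}_p+\frac{2\A}{q}\big(\cos2\pi a+o(1)\big)E-c\norm{f_0-u}_p^2 .
\]

The functions $\wh f_0$ and $\wh f_1$ have disjoint supports, and $\norm{\wh f_0}_q\ge\A-o(1)$. Hence $\norm{\wh f}_q\le\norm{\wh f_0}_q+C\norm{f_1}_p^q$. Next integrate \eqref{convex} with $y=f_0$ and $z=f_1$. The linear term vanishes, and \eqref{holder} gives $\norm{f_0}_p\le1-c\norm{f_1}_p^2$. Since $q>2$, these estimates yield \eqref{main1}.

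Suppose that $r\le\sigma^4$. Then $\norm{\wh f-\wh u}_q\le\sigma^4$ and $\norm{\wh u}_q\asymp1$. By \eqref{theta}, $m(u)=\sqrt q\,\sigma e^{-\pi q\sigma^2a^2}(1+O(E))$. In particular $\norm{\wh u}_\infty\asymp\sigma^{1/q}$, and so
\[
m(f)=\sqrt q\,\sigma e^{-\pi q\sigma^2a^2}(1+O(\sigma^3)).
\]
It follows that $\pi/m^2\le\pi/(q\sigma^2)+2\pi^2a^2+o(1)$. Since $\cos2\pi a\le e^{-2\pi^2a^2}$ for $|a|\le\frac12$, \eqref{main1} implies \eqref{main2}.
\end{proof}

For the lower bounds, fix $\chi\ne0$ and $0<\beta\le\frac12$. Define
\[
f_{\sigma,\beta}=(\Phi\one_{[-\beta,\beta]})\circ\chi,\qquad g_\sigma(k\chi)=\wh\Phi(k)^{q-1},
\]
with $g_\sigma=0$ off $\Z\chi$. Then $\norm{f_{\sigma,\beta}}_p\le1$ and $\check g_\sigma=\A^q(\varphi+\psi)\circ\chi$. By \eqref{theta}, $\norm{g_\sigma}_p^p=\A^q(1+2E+O(E^4))$, and $\norm{g_\sigma}_\infty^p\le\sqrt q\,\sigma\norm{g_\sigma}_p^p$ for small $\sigma$. By Poisson summation,
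\[
\langle f_{\sigma,\beta},\check g_\sigma\rangle=\norm{g_\sigma}_p^p-\A^q\int_{|t|>\beta}(\Phi^p+\Phi\psi).
\]
The last integral is $o(1)$ as $\sigma\to0$. It is $o(E)$ if $\beta>(pq)^{-1/2}$, by \eqref{tail} and because $(pq)^{-1/2}>1/q$. Thus
\begin{equation}\label{lower}
\frac{\langle f_{\sigma,\beta},\check g_\sigma\rangle}{\norm{g_\sigma}_p}=
\begin{cases}
\A+o(1)&\text{for every }\beta,\\
\A\big(1+(\frac2q+o(1))E\big)&\text{if }\beta>(pq)^{-1/2}.
\end{cases}
\end{equation}
The second case includes $\beta=\frac12$, since $pq>4$.

Given $f\neq0$, let $g_f=|\wh f|^{q-2}\wh f/\norm{\wh f}_q^{q-1}$. Then $\norm{g_f}_p=1$, $\langle\wh f,g_f\rangle=\norm{\wh f}_q$ and $\norm{g_f}_\infty^p=m(f)$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The constant is optimal by \eqref{lower}. Suppose that no $\delta$ exists. Then there are $f_n$ with $\norm{f_n}_p=1$ and $\norm{\wh f_n}_q\ge\A$, supported on sets of measure $\delta_n\to0$. Since $\norm{\wh f_n}_\infty\le\delta_n^{1/q}$, we have $m(f_n)\to0$. So Lemma~\ref{lem:main} applies with $g=g_f$.

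Put $\beta=1/(2\sqrt q)$. Since $\norm{u}_p\to1$ and $\sigma\to0$, \eqref{periodic} shows that $|u|\ge ce^{-\pi\beta^2/\sigma^2}$ wherever $\chi\cdot x+\theta$ is within $\beta$ of $0$. This set has measure $2\beta$, and $f$ eventually vanishes on at least half of it. Hence $r^2\ge ce^{-2\pi\beta^2/\sigma^2}=cE^{1/2}$. Now \eqref{main1} gives $\norm{\wh f}_q<\A$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
Apply Theorem~\ref{thm:small} in one variable at a time, using Minkowski's integral inequality, which applies since $p\le q$. This gives the upper bound. The lower bound is contained in \eqref{ASK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
The lower bound is \eqref{lower} with $\beta=\frac12$ and $\sigma=m/\sqrt q$. If the upper bound fails, there are $\eta>0$, $m_n\to0$ and $g_n$ with $\norm{g_n}_p=1$, $\norm{g_n}_\infty^p\le m_n$ and
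\begin{equation}\label{violate}
\norm{\check g}_q>\A\big(1+(\tfrac2q+\eta)e^{-\pi/m^2}\big).
\end{equation}
Choose $f$ with $\norm{f}_p=1$ and $\langle\wh f,g\rangle=\norm{\check g}_q$. Since $\A<\langle\wh f,g\rangle\le\norm{\wh f}_q$, \eqref{main1} forces $r^2=O(E)$ and $\langle\wh f,g\rangle/\norm{\wh f}_q=1-O(E)$. Apply \eqref{convex} and \eqref{holder} with $y=g_f$ and $z=g-g_f$ to obtain $\norm{g-g_f}_p^2=O(E)$. As $\norm{g_f}_\infty^p=m(f)\asymp\sigma$, we conclude that
\[
m\ge\norm{g}_\infty^p\ge(1-O(\sigma^3))\,m(f).
\]
Then \eqref{main2} contradicts \eqref{violate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Otherwise there are $f_n$ with $\norm{f_n}_p=1$ that violate the inequality with $C=n$ and $c=1/n$. Since $\norm{\wh f}_q\le1$ and $\dist_p(f,\GG(G))\le1$, we have $m(f)\to0$ and $\liminf\norm{\wh f}_q\ge\A$. Apply Lemma~\ref{lem:main} with $g=g_f$. If $r>\sigma^4$ along a subsequence, then $E=o(r^2)$ there, and \eqref{main1} gives a contradiction. If not, \eqref{main2} with $m=m(f)$ does.
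\end{proof}

\section{Remarks and examples}

The following observations show which hypotheses are needed.

\begin{remark}
The threshold in Theorem~\ref{thm:small} must depend on $p$. By \eqref{lower}, Beckner's constant is exceeded on sets of any measure greater than $2/\sqrt{pq}$. Therefore
\[
\delta(p)\le\frac{2\sqrt{p-1}}{p},
\]
which tends to $0$ as $p\to1$. The same examples have all but an arbitrarily small fraction of their mass on an arbitrarily small set. So the support condition cannot be replaced by concentration.
\end{remark}

\begin{remark}
Connectedness cannot simply be dropped. On a compact group with open subgroups of arbitrarily small measure, their indicator functions attain the constant $1$.
\end{remark}

\begin{remark}
Corollary~\ref{cor:tori} fails on $SU(2)$, as one sees from central functions, treated through Weyl's formulas as in \cite{CMMP}. With $\theta\in[0,\pi]$ the usual class parameter, let $f$ be $(\theta/\sin\theta)e^{-\theta^2/\sigma^2}$, cut off to a fixed small neighbourhood of the identity. Its Fourier coefficient at the representation of dimension $k$ is the scalar
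\[
\frac{2}{\pi k}\int_0^\pi f(\theta)\sin\theta\,\sin k\theta\,d\theta,
\]
and has Plancherel weight $k^2$. Up to relative errors exponentially small in $\sigma^{-2}$, the norm $\norm{\wh f}_q$ therefore agrees with its counterpart for the Gaussian on $\R^3$. However, the integral defining $\norm{f}_p^p$ contains the extra factor $(\sin\theta/\theta)^{2-p}$. The ratio is thus at least $\A^3(1+c\sigma^2)$ for small $\sigma$.
\end{remark}

\begin{remark}
Our proof uses compactness and gives no numerical value for $\delta(p)$. We do not know whether $\delta(p)$ can be kept bounded below as $p\to2$.
\end{remark}

\section{Sampling near a Gaussian; proof of Proposition~\ref{prop:local}}

We first choose $b$. By \eqref{square},
\[
P(t):=(2-p)t^2+2(p-1)(1-t)^2=\tfrac1q+p\big(t-\tfrac1q\big)^2+(p-1)(1-2t).
\]
Since $q>2$, this exceeds $1/q$ on $[0,\frac12]$. So does $p(1-t)^2$, since $pq>4$. Fix $b\in(\frac12,1)$ such that both remain greater than $1/q$ on $[0,b]$. The bound $\psi(t)\le C\varphi(1-t)$ then gives
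\begin{equation}\label{inner}
\int_{-b}^b\big(\Phi^{2-p}\psi^2+\psi^q\big)\le\frac C\sigma\int_0^b\Big(e^{-\pi P(t)/\sigma^2}+e^{-\pi p(1-t)^2/\sigma^2}\Big)dt=o(E).
\end{equation}

Write $F=\Phi+R$ and $R=R_1+R_2$, where $R_1=R\one_{[-1/4,1/4]}$. Define
\[
\NN=\int_\R(\Phi+|R|)^{p-2}|R|^2 .
\]
Apply \eqref{holder} on $\R$ and on $\{|t|>\frac14\}$. On the latter set $\Phi+|R|$ has norm $o(1)$, so
\begin{equation}\label{RN}
\norm{R}_p^2\le C\NN,\qquad\norm{R_2}_p^2=o(\NN).
\end{equation}
Let $V$ be any of $R,R_1,R_2,\Phi$. Outside $[-b,b]$ it equals $\pm\Phi$ or $0$. Hence the Hausdorff--Young inequalities on $\R$ and $\T$ give
\begin{equation}\label{both}
\norm{\wh V}_{L^q(\R)}+\norm{\wh V}_{\ell^q(\Z+a)}\le2\sum_k\norm{V}_{L^p(k+I)}\le C\norm{V}_p .
\end{equation}
Put $s=\min(q,3)>2$ and $Q(z)=\frac{q^2}4|z|^2+\frac{q(q-2)}4\re z^2$. We have the pointwise expansion
\begin{equation}\label{expand}
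|\wh F|^q=\wh\Phi^{\,q}+q\wh\Phi^{\,q-1}\re\wh R+\wh\Phi^{\,q-2}Q(\wh R)+O\big(\wh\Phi^{\,q-s}|\wh R|^s+|\wh R|^q\big).
\end{equation}

\medskip
\noindent\emph{The Euclidean deficit.} We claim that
\begin{equation}\label{deficit}
D:=\A\norm{F}_p-\norm{\wh F}_{L^q(\R)}\ge c\NN .
\end{equation}
(A refinement of this type also appears in \cite{C}.) Let $L=\re\int\varphi R$, so that $|L|\le\norm{R}_p$. Integrating \eqref{expand} gives
\[
\norm{\wh F}_{L^q}=\A(1+L)+O(\norm{R}_p^2).
\]
Integrating \eqref{convex} gives $\norm{F}_p^p\ge1+pL+c\NN$. Since $\norm{F}_p=1+O(\norm{R}_p)$, it follows that
\[
\norm{F}_p\ge1+L+c\NN-C\norm{R}_p^2 .
\]
Thus $D\ge c\NN-C\norm{R}_p^2$. On the other hand $D\ge c\norm{R}_p^2$, by Theorem~\ref{thm:Christ} and the hypothesis on $F$. A convex combination of these two bounds is \eqref{deficit}.

\medskip
\noindent\emph{The sampling error.} Let $\Delta(h)=\sum_kh(k+a)-\int_\R h$. For a Schwartz function $V$,
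\begin{equation}\label{poisson}
\Delta(\wh V)=\sum_{k\ne0}e(-ka)V(k).
\end{equation}
We apply $\Delta$ to each term of \eqref{expand}. By \eqref{theta}, the first contributes $2\A^q\cos(2\pi a)E+o(E)$. By \eqref{both} and H\"older's inequality, the remainder contributes $O(\norm{R}_p^s)=o(\NN)$.

The linear term is $q\A^q\re\wh{\varphi*R}$, so by \eqref{poisson} it contributes at most $C\int|R|\psi$ in absolute value. The part of this integral over $|t|>b$ is $o(E)$ by \eqref{tail}. For every $\eta>0$,
\[
|R|\psi\le\eta(\Phi+|R|)^{p-2}|R|^2+C_\eta\big(\Phi^{2-p}\psi^2+\psi^q\big).
\]
This is Young's inequality, with exponents $2,2$ where $|R|\le\Phi$ and exponents $p,q$ elsewhere. By \eqref{inner}, the linear term therefore contributes $o(\NN+E)$.

In the quadratic term, replacing $R$ by $R_1$ changes both the sum and the integral by $O(\norm{R}_p\norm{R_2}_p)=o(\NN)$. Here we used \eqref{both}, H\"older's inequality and \eqref{RN}. Now $\wh\Phi^{\,q-2}=\wh W$, where
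\[
0<W(t)\le C\sigma^{-1}e^{-\pi t^2/((q-2)\sigma^2)}.
\]
The functions $|\wh R_1|^2$ and $\wh R_1^{\,2}$ are transforms of functions supported in $[-\frac12,\frac12]$, whose $L^1$ norms are at most $\norm{R}_p^2$. So \eqref{poisson} gives
\[
\big|\Delta\big(\wh\Phi^{\,q-2}Q(\wh R_1)\big)\big|\le C\norm{R}_p^2\sum_{k\ne0}\sup_{|t|\le1/2}W(k-t)=o(\NN).
\]

Altogether $\Delta(|\wh F|^q)=2\A^q\cos(2\pi a)E+o(\NN+E)$. Since $\norm{\wh F}_{L^q}\to\A$, concavity of the $q$th root yields
\[
\norm{\wh F}_{\ell^q(\Z+a)}\le\norm{\wh F}_{L^q}+\frac{2\A}q\cos(2\pi a)E+o(\NN+E).
\]
The proposition follows from \eqref{deficit} and \eqref{RN}. \qed

\section{Near-extremizers; proof of Proposition~\ref{prop:global}}

We first show that $f$ concentrates near the kernel of a character, and then unwrap $G$ along that character. Both the use of additive combinatorics and the passage to a product with $\R$ follow the scheme of \cite{C}.

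For finite sets let $\EE(B,B')=\sum_\gamma|B\cap(\gamma+B')|^2$. This is also the number of solutions of $b_1+b_1'=b_2+b_2'$ with $b_i\in B$ and $b_i'\in B'$. We use three results from \cite{TV} on nonempty finite subsets of $\Gamma$. In the first two, $K'$ depends only on $K$.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers.} If $\EE(L,L)\ge|L|^3/K$, there is $B\subset L$ with $|B|\ge|L|/K'$ and $|B-B|\le K'|B|$.
\item \emph{Freiman.} If $|B-B|\le K|B|$, then $B\subset\{\gamma_0+\sum_{i=1}^dk_iv_i:0\le k_i\le N_i\}$, where $d\le K'$, $v_i\ne0$, $N_i\ge1$ and $\prod_i(N_i+1)\le K'|B|$.
\item \emph{Ruzsa.} $|B-B'|\,|Y|\le|B-Y|\,|Y-B'|$.
\end{itemize}

\begin{lemma}\label{lem:extract}
For each $\eta>0$ there is $K=K(p,\eta)$ with the following property. If $\norm{g}_p\le1$ and $\norm{\check g}_q\ge\eta$, there is a nonempty finite set $B$ such that $|B-B|\le K|B|$ and $K^{-1}\le|B|^{1/p}|g|\le K$ on $B$.
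\end{lemma}

\begin{proof}
Let $g_j$ be the restriction of $g$ to $\{2^j\le|g|<2^{j+1}\}$. By real interpolation, the transform maps the Lorentz space $\ell^{p,q}$ into $L^q$. Thus the sum of those $\check g_j$ for which $\norm{g_j}_p<\rho$ has $L^q$ norm at most $C\rho^{1-p/q}$. Choose $\rho$ so that this is $\eta/2$. There are at most $\rho^{-p}$ other indices, and one of them satisfies $\norm{\check g_j}_q\ge\eta\rho^p/2$.

Let $L$ be the support of this $g_j$. With constants depending on $\eta$, we have $|g_j|\asymp|L|^{-1/p}$ on $L$. Hence $\norm{\check g_j}_s\lesssim|L|^{1/q-1/s}$ for $s=2$ and $s=\infty$. By log-convexity of norms, the lower bound at $s=q$ forces $\norm{\check g_j}_4\gtrsim|L|^{1/q-1/4}$. Since $\norm{\check g_j}_4^4\le\norm{g_j}_\infty^4\EE(L,L)$, we get $\EE(L,L)\gtrsim|L|^3$. Apply the Balog--Szemer\'edi--Gowers theorem.
\end{proof}

Call a sequence of functions $h_n$ on $\Gamma_n$ a \emph{block} if $h_n$ is supported on a finite set $B_n$ with
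\[
|B_n|\to\infty,\qquad|B_n-B_n|=O(|B_n|),\qquad\norm{h_n}_\infty=O(|B_n|^{-1/p}).
\]
Write $|t|_\T$ for the distance to $0$ in $\T$, and $U(\chi,\varepsilon)=\{x\in G:|\chi\cdot x|_\T\le\varepsilon\}$.

\begin{lemma}\label{lem:block}
For every block $h$ there are $\chi_n\ne0$ and $\varepsilon_n\to0$ such that $\int_{G\setminus U(\chi,\varepsilon)}|\check h|^q\to0$.
\end{lemma}

\begin{proof}
Constants here may depend on the block. Put $N=|B|$, and cover $B$ by Freiman's theorem, with $N_1$ the largest of the $N_i$. Then $N_1\to\infty$. The function $\rho(x)=\max_iN_i|v_i\cdot x|_\T$ is even and subadditive, and
\[
\big||\check h(x)|-|\check h(y)|\big|\le C\norm{h}_1\,\rho(x-y)\le CN^{1/q}\rho(x-y).
\]
For $0<s\le1$, partition $\T^d$ into at most $Cs^{-d}N$ boxes with sides at most $s/N_i$. Some box has a preimage under $x\mapsto(v_i\cdot x)_i$ of measure at least $cs^d/N$. A translate of that preimage lies in $\{\rho\le s\}$, which therefore has at least this measure.

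Fix $0<\tau<1$ and let $\Omega=\{|\check h|\ge\tau N^{1/q}\}$. Since $\norm{\check h}_2^2\le CN^{2/q-1}$,
\[
\int_{G\setminus\Omega}|\check h|^q\le C\tau^{q-2}.
\]
Take $s=c\tau\le\frac12$, so small that $|\check h|\ge\frac12\tau N^{1/q}$ within $\rho$-distance $s$ of $\Omega$. Choose a maximal family of points $x_j\in\Omega$ at mutual distances greater than $2s$. The balls of radius $s$ about them are disjoint. So the $L^2$ bound shows that there are at most $M$ of them, with $M$ independent of $n$.

By Dirichlet's theorem there is an integer $1\le k\le\lceil1/\tau\rceil^M$ with $|kv_1\cdot x_j|_\T\le\tau$ for all $j$. Set $\chi=kv_1$, which is nonzero because $\Gamma$ is torsion-free. Each $x\in\Omega$ has $\rho(x-x_j)\le1$ for some $j$, and hence $|\chi\cdot x|_\T\le\tau+k/N_1$. Thus $\Omega\subset U(\chi,2\tau)$ for large $n$. Finally let $\tau\to0$ sufficiently slowly.
\end{proof}

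Given $\chi\ne0$, let $X=\{x\in G:\chi\cdot x=0\}$, with its Haar probability measure, so that $\wh X=\Gamma/\Z\chi$. Since $\R$ is divisible, there is a homomorphism $\lambda:\Gamma\to\R$ with $\lambda(\chi)=1$. Define $\iota:\R\to G$ by $\gamma\cdot\iota(t)=\lambda(\gamma)t \bmod 1$. Then $(t,y)\mapsto\iota(t)+y$ is a measure-preserving bijection from $I\times X$ to $G$. The \emph{lift} of $f$ is the function on $\R\times X$ given by $F(t,y)=\one_I(t)f(\iota(t)+y)$.

\begin{lemma}\label{lem:lift}
If $f$ is supported in $U(\chi,\varepsilon)$, with $\varepsilon<\frac12$, then its lift satisfies
\[
\norm{\wh f}_q\le\norm{\wh F}_{L^q(\R\times\wh X)}+2\pi\varepsilon\norm{f}_p\le(\A+2\pi\varepsilon)\norm{f}_p .
\]
\end{lemma}

\begin{proof}
Let $F_\omega(t)=\int_XF(t,y)e(-\omega\cdot y)\,dy$. If $\gamma$ lies in the class $\omega\in\Gamma/\Z\chi$, then $\wh f(\gamma)=\wh{F_\omega}(\lambda(\gamma))$. As $\gamma$ runs through that class, $\lambda(\gamma)$ runs through a coset $\Z+a$. Comparing values within each unit interval gives
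\[
\norm{\wh{F_\omega}}_{\ell^q(\Z+a)}\le\norm{\wh{F_\omega}}_{L^q}+\norm{(\wh{F_\omega})'}_{L^q}\le\norm{\wh{F_\omega}}_{L^q}+2\pi\varepsilon\norm{F_\omega}_p .
\]
Take $\ell^q$ norms in $\omega$. It remains to use \eqref{Beckner} and the bound $(\sum_\omega\norm{F_\omega}_p^q)^{1/q}\le\norm{F}_p$, which follows from Minkowski's inequality and the Hausdorff--Young inequality on $X$.
\end{proof}

\begin{lemma}\label{lem:tube}
Assume \eqref{hyp}. Along a subsequence there are $\chi_n\ne0$ and $\varepsilon_n\to0$ such that $\tilde f=f\one_{U(\chi,\varepsilon)}$ satisfies $\norm{f-\tilde f}_p\to0$ and $\norm{\wh{\tilde f}}_q\to\A$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Apply Lemma~\ref{lem:extract} to $g$, remove the restriction of $g$ to $B$, and repeat while the transform of what remains has norm at least $\eta$. Each step removes at least $K^{-p}$ from $\norm{g}_p^p$. Each set $B$ satisfies $|B|\ge(K\norm{g}_\infty)^{-p}\to\infty$. So along a subsequence,
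\[
g=h_1+\dots+h_J+g',\qquad\norm{\check g'}_q<\eta,
\]
where $J$ is fixed and the blocks $h_j$ are restrictions of $g$ to disjoint sets $B_j$.

Suppose that $\EE(B_i,B_j)\gtrsim(|B_i||B_j|)^{3/2}$ along a subsequence, for some $i\ne j$. Then some set $Y=B_i\cap(\gamma+B_j)$ has $|Y|\gtrsim(|B_i||B_j|)^{1/2}$. Hence $|Y|\asymp|B_i|\asymp|B_j|$, and Ruzsa's inequality gives
\[
|B_i-B_j|\le|B_i-B_i|\,|B_j-B_j|/|Y|\lesssim|B_i| .
\]
Thus $h_i+h_j$ is a block, and we merge the two. After finitely many mergers we may assume that $\EE(B_i,B_j)=o((|B_i||B_j|)^{3/2})$ whenever $i\ne j$.

With $N=(|B_i||B_j|)^{1/2}$, the norm $\norm{\check h_i\check h_j}_s$ is $O(N^{2/q-1/s})$ for $s=1,\infty$, and is $o(N^{2/q-1/s})$ for $s=2$. By log-convexity, $\norm{\check h_i\check h_j}_{q/2}\to0$. Consequently $\int|\check h_i|^{q-1}|\check h_j|\to0$, and
\[
\Big\|\sum_j\check h_j\Big\|_q^q\le\sum_j\norm{\check h_j}_q^q+o(1).
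\]
By Lemma~\ref{lem:block} and the dual form of Lemma~\ref{lem:lift}, $\norm{\check h_j}_q\le\A\norm{h_j}_p+o(1)$. As $\sum_j\norm{h_j}_p^p\le1$, we obtain
\[
\A\le\norm{\check g}_q+o(1)\le\eta+\A\max_j\norm{h_j}_p^{1-p/q}+o(1).
\]
Along a subsequence, one block therefore satisfies $\norm{g-h_j}_p\le C\eta^{1/p}+o(1)$. Let $U=U(\chi,\varepsilon)$ be given by Lemma~\ref{lem:block} for this block. Then $\norm{\check g}_{L^q(G\setminus U)}\le C\eta^{1/p}+o(1)$.

Now let $\eta\to0$ and pass to a diagonal subsequence. We obtain $\chi_n\neq0$ and $\varepsilon_n\to0$ for which $\norm{\check g}_{L^q(G\setminus U)}\to0$. By Lemma~\ref{lem:lift},
\[
\A\le|\langle\tilde f,\check g\rangle|+o(1)\le\norm{\wh{\tilde f}}_q+o(1)\le\A\norm{\tilde f}_p+o(1).
\]
Both conclusions follow.
\end{proof}

It remains to describe near-extremizers on $\R\times X$. Let $Y$ be a second countable locally compact abelian group, with dual Haar measures on $Y$ and $\wh Y$. Call $w$ \emph{extremal} if
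\[
w(y)=\kappa|S|^{-1/p}e(\omega\cdot y)\one_S(y),
\]
where $|\kappa|=1$, $\omega\in\wh Y$, and $S$ is a coset of a compact open subgroup $Y_0$. Then $|\wh w|=|\Sigma|^{-1/q}\one_\Sigma$, where $\Sigma=\omega+Y_0^\perp$ is the \emph{spectrum} of $w$. The support and spectrum determine $w$ up to a constant factor. We also note the following property of cosets of compact open subgroups:
\begin{equation}\label{cosets}
|S\cap S'|>\tfrac12|S'|\quad\Longrightarrow\quad S'\subset S .
\end{equation}

\begin{lemma}[Fournier \cite{F}; Eisner and Tao \cite{ET}]\label{lem:Fournier}
If $\norm{v_n}_{L^p(Y_n)}=1$ and $\norm{\wh v_n}_q\to1$, then there are extremal functions $w_n$ with $\norm{v_n-w_n}_p\to0$.
\end{lemma}

\begin{proof}
For $p=4/3$ this is the case $k=2$ of \cite[Theorem 1.4]{ET}. For other $p$ we interpolate, as in \cite{CC}. We may take $v$ simple, and choose a simple $v'$ with $\norm{v'}_p=1$ and $\langle\wh v,v'\rangle\to1$. Put $v_z=|v|^{pz}\sgn v$, and define $v'_z$ likewise. The holomorphic function $\Lambda(z)=\langle\wh{v_z},v'_{\bar z}\rangle$ is bounded by $1$ on the strip $\frac12\le\re z\le1$. Harnack's inequality for $1-\re\Lambda$ gives $\Lambda(3/4)\to1$. Thus $v_{3/4}$ is within $o(1)$ of an extremal function in $L^{4/3}$. The Mazur map $v_{3/4}\mapsto v$ is uniformly continuous between the unit spheres, and it preserves extremal functions.
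\end{proof}

\begin{lemma}\label{lem:product}
Let $X_n$ be compact metrizable abelian groups. Suppose that $\norm{F_n}_{L^p(\R\times X_n)}=1$ and $\norm{\wh F_n}_q\to\A$. Then $\norm{F-F^0\otimes w}_p\to0$, where $w$ is extremal on $X$ and $F^0(t)=\langle F(t,\cdot),|w|^{p-2}w\rangle$.
\end{lemma}

\begin{proof}
We say that a statement holds for \emph{most} $t$ if it holds, with uniform $o(1)$ terms, outside a set of measure $o(1)$ with respect to $\norm{F(t,\cdot)}_p^p\,dt$. The following claim is valid whether $X$ is compact or countable and discrete.

\begin{claim*}
There is a coset $\Sigma\subset\wh X$ such that $\wh F$ has $L^q$ norm $o(1)$ off $\R\times\Sigma$. Moreover, for most $t$, the function $F(t,\cdot)/\norm{F(t,\cdot)}_p$ is within $o(1)$ of an extremal function $w_t$ with spectrum $\Sigma$.
\end{claim*}

\begin{proof}[Proof of claim]
Let $F_\omega(t)$ be the partial transform in the second variable. Put
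\[
\mu(t)=\norm{F(t,\cdot)}_p,\qquad\nu(t)=\norm{F_\cdot(t)}_{L^q(\wh X)},\qquad\zeta(\omega)=\norm{F_\omega}_{L^p(\R)} .
\]
Then $\nu\le\mu$, and by \eqref{Beckner} and Minkowski's inequality,
\[
\norm{\wh F}_q\le\A\norm{\zeta}_q\le\A\norm{\nu}_p\le\A\norm{\mu}_p=\A .
\]
So $\norm{\zeta}_q$ and $\norm{\nu}_p$ tend to $1$. Hence $\nu(t)/\mu(t)=1-o(1)$ for most $t$, and Lemma~\ref{lem:Fournier} supplies extremal functions $w_t$.

The functions $v_t=|F_\cdot(t)|^p$ lie in $L^{q/p}(\wh X)$, have norms $\nu(t)^p$, and satisfy $\int v_t\,dt=\zeta^p$. If $\ell$ is the norming functional of $\zeta^p$, then
\[
\int\big(\norm{v_t}_{q/p}-\ell(v_t)\big)\,dt=\norm{\nu}_p^p-\norm{\zeta}_q^p\to0 .
\]
By uniform convexity, $v_t/\nu(t)^p$ is within $o(1)$ of $\zeta^p$ in $L^{q/p}$ for most $t$. Taking $p$th roots, $\big\||\wh w_t|-\zeta\big\|_q=o(1)$ for most $t$. By \eqref{cosets}, these $w_t$ all have the same spectrum $\Sigma$. Finally, $\zeta$ has norm $o(1)$ off $\Sigma$, and $\norm{\wh F(\cdot,\omega)}_q\le\A\zeta(\omega)$.
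\end{proof}

Let $F^*=|\wh F|^{q-2}\wh F/\norm{\wh F}_q^{q-1}$. It has norm $1$ in $L^p(\R\times\wh X)$, and norm $o(1)$ off $\R\times\Sigma$. Its inverse transform $Z$ satisfies $\langle F,Z\rangle=\norm{\wh F}_q\to\A$, so $\norm{Z}_q\to\A$. The claim therefore applies to $F^*$, with the inverse transform, and gives a coset $S\subset X$ such that $Z$ has norm $o(1)$ off $\R\times S$. Then
\[
\A-o(1)\le\A\norm{F}_{L^p(\R\times S)}+o(1),
\]
so $F$ has norm $o(1)$ off $\R\times S$.

Let $S$ be a coset of $X_0$, and $\Sigma$ a coset of $\Sigma_0$. The support of $w_t$ is a coset of $\Sigma_0^\perp$. For most $t$, more than half of it lies in $S$, so by \eqref{cosets} all of it does. In particular $\Sigma_0^\perp\subset X_0$. The same argument for $F^*$ gives $X_0^\perp\subset\Sigma_0$, whence $\Sigma_0^\perp=X_0$.

Thus, for most $t$, the function $w_t$ has support $S$ and spectrum $\Sigma$, and so is a multiple of one extremal function $w$. The map $v\mapsto\langle v,|w|^{p-2}w\rangle w$ is a projection of norm $1$ onto the span of $w$. The lemma follows by integrating in $t$.
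\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $F$ be the lift of the function $\tilde f$ of Lemma~\ref{lem:tube}. Then $\norm{F}_p\to1$, and $\norm{\wh F}_q\to\A$ by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:product}, $\norm{F-F^0\otimes w}_p\to0$, where $F^0$ is supported in $[-\varepsilon,\varepsilon]$ and
\[
w(y)=N^{1/p}e(\omega\cdot y)\one_{y_0+X_0}(y),\qquad N=[X:X_0].
\]
Since $\norm{F^0}_p\to1$ and $\norm{\wh{F^0}}_q\to\A$, Theorem~\ref{thm:Christ} gives $\dist_p(F^0,\GG(\R))\to0$.

The preimage in $\Gamma$ of $X_0^\perp\subset\Gamma/\Z\chi$ is torsion-free and contains $\Z\chi$ with index $N$. It is therefore $\Z\chi'$, for some $\chi'$ with $N\chi'=\chi$. The kernel of $\chi'$ is $X_0$, and $\lambda(\chi')=1/N$. Choose $\gamma\in\Gamma$ in the class $\omega$, and set
\[
\Psi(s)=N^{1/p}e(-\lambda(\gamma)Ns)F^0(Ns).
\]
This function is supported in $[-\varepsilon/N,\varepsilon/N]$, and $\dist_p(\Psi,\GG(\R))\to0$.

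For $x=\iota(t)+y$ with $t\in I$ and $y\in X$, we have $\chi'\cdot(x-y_0)=(t+j)/N$. Here $j$ is an integer, which is divisible by $N$ exactly when $y\in y_0+X_0$. Since $\varepsilon<\frac12$, it follows that
\[
F^0(t)w(y)=e(\gamma\cdot x)\,(\Psi\circ\chi')(x-y_0).
\]
Thus $f$ is within $o(1)$ of the right-hand side in $L^p(G)$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} M. E. Andersson, \emph{Local variants of the Hausdorff--Young inequality}, in: Analysis, algebra, and computers in mathematical research (Lule\aa, 1992), Lecture Notes in Pure and Appl. Math. 156, Dekker, 1994, 25--34.
\bibitem{Ba} K. I. Babenko, \emph{An inequality in the theory of Fourier integrals}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 531--542.
\bibitem{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975), 159--182.
\bibitem{CC} M. Charalambides and M. Christ, \emph{Near-extremizers of Young's inequality for discrete groups}, arXiv:1112.3716.
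\bibitem{C} M. Christ, \emph{A sharpened Hausdorff--Young inequality}, arXiv:1406.1210.
\bibitem{CMMP} M. G. Cowling, A. Martini, D. M\"uller and J. Parcet, \emph{The Hausdorff--Young inequality on Lie groups}, Math. Ann. 375 (2019), 93--131.
\bibitem{ET} T. Eisner and T. Tao, \emph{Large values of the Gowers--Host--Kra seminorms}, J. Anal. Math. 117 (2012), 133--186; arXiv:1012.3509.
\bibitem{F} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. 72 (1977), 383--397.
\bibitem{K} A. Kamaly, \emph{Fritz Carlson's inequality and its application}, Math. Scand. 86 (2000), 100--108.
\bibitem{KOR} V. Kova\v{c}, D. Oliveira e Silva and J. Rup\v{c}i\'c, \emph{A sharp nonlinear Hausdorff--Young inequality for small potentials}, Proc. Amer. Math. Soc. 147 (2019), 239--253.
\bibitem{Sh} X. Shao, \emph{Additive energies of subsets of discrete cubes}, arXiv:2407.06944.
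\bibitem{SS} X. Shao and Y.-C. Sun, \emph{Higher additive energies on discrete cubes}, arXiv:2610.07490.
\bibitem{Sj} P. Sj\"olin, \emph{A remark on the Hausdorff--Young inequality}, Proc. Amer. Math. Soc. 123 (1995), 3085--3088.
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006, Chapters 2 and 5.
\end{thebibliography}

\end{document}
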